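\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\K{\mathcal K_F}
\def\la{\langle}
\def\ra{\rangle}
\def\x{\mathbf x}

\title{\bf Uniqueness for continuity equations in Hilbert spaces under a one-sided bound on the derivative of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuity equation on a Hilbert space with a Gaussian reference measure, for drifts $F$ satisfying the upper bound $\la DF\,h,h\ra\le\Lambda|h|^2$ in the sense of distributions. If $F$ and $\Lambda$ belong to $L^{p'}$, where $1\le p\le\infty$, then the rank condition of Da Prato, Flandoli and R\"ockner holds, and signed $L^p$ solutions are unique. For $1<p<\infty$ the exponent $p'$ is optimal. If $F$ is integrable, $\Lambda$ is only a finite measure and each component of $F$ has bounded variation, then bounded probability solutions are still unique. We assume no Hilbert--Schmidt bound and no Cameron--Martin condition, and these uniqueness results require nothing of the divergence. The proofs replace commutator estimates by two optimal transport problems, one for pairs of points and one for ordered chains of points.
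\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 35F05, 35R15, 49Q22, 60H07

\section{Introduction}

Let $H$ be an infinite dimensional separable real Hilbert space, carrying a centered nondegenerate Gaussian measure $\mu=N_Q$. Fix an orthonormal basis with $Qe_i=\lambda_ie_i$ and write $x_i=\la x,e_i\ra$. For $T>0$ set $H_T=[0,T]\times H$ and $\nu=dt\otimes\mu$. Given a Borel drift $F:H_T\to H$, we consider solutions $\mu_t=\rho(t,\cdot)\mu$ of
\begin{equation}\label{CE}
\partial_t\mu_t+\operatorname{div}(F\mu_t)=0,\qquad \mu_0=\zeta .
\end{equation}
Let $\mathcal D_T$ consist of the functions $\psi(t,x)=\psi_N(t,x_1,\dots,x_N)$ with $N\in\N$, $\psi_N\in C^1_b([0,T]\times\R^N)$ and $\psi_N(T,\cdot)=0$. Put $\K\psi=\partial_t\psi+\la F,D\psi\ra$. Following \cite{DFR}, we understand \eqref{CE} as
\begin{equation}\label{weak}
\int_{H_T}\rho\,\K\psi\,d\nu=-\int_H\psi(0,\cdot)\,d\zeta\qquad\forall\,\psi\in\mathcal D_T .
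\end{equation}

Our aim is to weaken the conditions on $F$ under which \eqref{weak} determines $\rho$. The theorem of Da Prato, Flandoli and R\"ockner \cite[Theorem 2.3]{DFR} states that $\K(\mathcal D_T)$ is dense in $L^{p'}(\nu)$, $p'=p/(p-1)$, and hence that $L^p$ solutions are unique, provided that
\begin{equation}\label{old}
\begin{array}{l}
2<p<\infty,\qquad s>p',\\[2pt]
F\in L^s([0,T];W^{1,s}(H;H,\mu)),\qquad Q^{-1/2}F\in L^s(\nu;H).
\end{array}
\end{equation}
The Sobolev norm here involves the Hilbert--Schmidt norm of $DF$.

In finite dimensions, uniqueness goes back to DiPerna and Lions \cite{DL} for Sobolev fields, and to Ambrosio \cite{Am} for $BV$ fields with absolutely continuous divergence. Singular divergences were treated by Bianchini and Bonicatto \cite{BB}; see \cite{ABRV} for the resulting uniqueness of bounded nonnegative solutions. One-sided Lipschitz fields are studied in \cite{BJM}.

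On Wiener space, Ambrosio and Figalli \cite{AF} and Trevisan \cite{Tr} treated Sobolev and $BV$ fields, respectively, with values in the Cameron--Martin space. Both use Hilbert--Schmidt norms and conditions on the Gaussian divergence. In the setting of \cite{DFR}, Ambrosio and Trevisan \cite{AT} allow fields that leave the Cameron--Martin space. Their bound on the symmetric derivative is of operator type, but it is two-sided, it needs an exponent larger than one, and it comes with bounds on the divergence. Ambrosio, Bru\`e and Trevisan \cite{ABT} obtained a quantitative improvement of \cite{DFR} for flows of $W^{1,s}$ fields, $s>1$. Non-Gaussian reference measures are considered in \cite{KR,DFR2}.

We replace \eqref{old} by the inequality $\la DF\,h,h\ra\le\Lambda|h|^2$. When $F$ and $\Lambda$ are in $L^{p'}$ we obtain the conclusion of \cite{DFR} for every $p\in[1,\infty]$. For $p=\infty$ we can let $\Lambda$ be any finite measure, provided each component of $F$ is $BV$. No summability over the components is required, and bounded probability solutions are unique whatever the divergence is. We have not been able to decide whether this componentwise assumption can be omitted when $\Lambda$ has a singular part.

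The proof measures the difference of two solutions by a transport cost at a small scale. The time derivative of this cost contains only the quantities $\la F(x)-F(y),x-y\ra$ for optimally matched $x,y$. By displacement convexity, the segments $[x,y]$ are no more concentrated than the solutions themselves, in any dimension. This argument cannot handle a positive singular divergence. There we match the two solutions along long ordered chains instead of pairs, and use that an expansion along a chain preserves its order.

Several ingredients are borrowed. Kantorovich--Rubinstein distances were used for uniqueness by Seis \cite{Se}, and the geometry of optimal matchings is exploited by Colombo and Sorella \cite{CS}. Displacement convexity is due to McCann \cite{Mc}, and Santambrogio \cite{Sa} used it to bound transport densities. Combining Alberti's rank one theorem \cite{Al} with anisotropic scales, and optimizing pointwise afterwards, is the method of \cite{Am}.

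We close the introduction with some notation and a smoothing operator. Let $V_n=\operatorname{span}\{e_1,\dots,e_n\}$, $V=\bigcup_nV_n$, and let $\pi_n$ be the projection onto $V_n$. Functions on $V_n$ are viewed as functions on $H$ through $\pi_n$. We also write $\mu$ for the projected measure $w_n\,dx$ on $V_n$. The conditional expectation given $\pi_n$ is $\E_n$, and $\|\cdot\|_q$ is the norm of $L^q(\mu)$. For $n\ge2$ and $a=1-1/n$ consider the Mehler kernel
\[
\mathsf k_n(x,y)=(1-a^2)^{-n/2}\exp\Big(-\sum_{i\le n}\frac{a^2x_i^2-2ax_iy_i+a^2y_i^2}{2(1-a^2)\lambda_i}\Big).
\]
For a finite measure $\gamma$ on $H$ put $S_n\gamma(x)=\int\mathsf k_n(x,y)\gamma(dy)$, and let $S_nf=S_n(f\mu)$. These are smooth functions on $V_n$. The operators $S_n$ are symmetric Markov operators. They converge strongly to the identity in $L^q(\mu)$ and $L^q(\mu;H)$ for $q<\infty$, and $S_nf\to f$ pointwise if $f$ is a bounded continuous function of finitely many coordinates. Differentiation gives
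\begin{equation}\label{mehler}
\partial^x_h\mathsf k_n=-a\big(\partial^y_h\mathsf k_n-\la Q^{-1}h,y\ra\mathsf k_n\big),\qquad h\in V_n .
\end{equation}

\section{Main results and scheme of the proof}

\begin{Definition}
Let $p\in[1,\infty]$, $F\in L^{p'}(\nu;H)$, and let $\zeta$ be a finite measure on $H$. A solution with datum $\zeta$ is a function $\rho\in L^p(\nu)$, of any sign, which satisfies \eqref{weak}. If $\zeta$ is a probability measure, $\mathcal M_{F,\zeta,p}$ denotes the set of nonnegative solutions.
\end{Definition}

The rank condition of \cite{DFR} reads
\[
\K(\mathcal D_T)\ \text{ is dense in }\ L^{p'}(\nu),\tag{$\mathcal R$}
\]
where we use the weak$^*$ topology if $p=1$. By the Hahn--Banach theorem, $(\mathcal R)$ holds if and only if $\rho=0$ is the only solution with datum $0$. In that case $\mathcal M_{F,\zeta,p}$ has at most one element.

We next define weak derivatives. Let $\mathbb M$ be the space of finite signed Borel measures on $H_T$ of the form $\Gamma=\Gamma_t(dx)\,dt$. For $f\in L^1(\nu)$, $h\in V$ and $\Gamma\in\mathbb M$ we write $\partial_hf\le\Gamma$ if
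\[
-\int f\,\big(\partial_h\varphi-\la Q^{-1}h,x\ra\varphi\big)\,d\nu\le\int\varphi\,d\Gamma
\]
whenever $h\in V_N$ and $0\le\varphi\in C^1_c((0,T)\times V_N)$. We write $\partial_hf=\Gamma$ if equality always holds. Our hypotheses on $F\in L^1(\nu;H)$ are the following.

\begin{enumerate}
\item[(H1)] There is $0\le\Lambda\in\mathbb M$ such that $\partial_h\la F,h\ra\le|h|^2\Lambda$ for all $h\in V$.
\item[(H2)] Each $F_i=\la F,e_i\ra$ has bounded variation. That is, there are $0\le\Lambda_i\in\mathbb M$ and a Borel map $d_i:H_T\to H$ with $|d_i|\le1$ such that $\partial_hF_i=\la d_i,h\ra\Lambda_i$ for all $h\in V$.
\end{enumerate}

Suppose both hold. Choose $c_i>0$ such that $\Theta=\nu+\Lambda+\sum_ic_i\Lambda_i$ is finite, and let $\Theta=\Theta^a+\Theta^s$ be its Lebesgue decomposition with respect to $\nu$. Then $\partial_h\la F,k\ra=M(h,k)\Theta$, where $M$ is a bilinear form on $V$ depending measurably on $(t,x)$. Outside a $\Theta$-null set,
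\begin{equation}\label{Mbound}
M(h,h)\le\alpha|h|^2,\qquad|M(h,k)|\le\alpha_k|h|\qquad\forall\,h,k\in V,
\end{equation}
with nonnegative $\alpha,\alpha_k\in L^1(\Theta)$. In Appendix B we deduce from Alberti's theorem that at $\Theta^s$-a.e.\ point there are $\xi_*,\eta_*\in H$ with
\begin{equation}\label{rankone}
M(h,k)=\la\eta_*,h\ra\la\xi_*,k\ra .
\end{equation}
So $\tau=\sum_iM(e_i,e_i)=\la\xi_*,\eta_*\ra$ is defined $\Theta^s$-a.e. We write $\operatorname{div}^sF\le0$ if $\tau\le0$ $\Theta^s$-a.e.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $p\in[1,\infty]$ and $F\in L^{p'}(\nu;H)$. Assume {\rm(H1)} with $\Lambda=g\nu$ and $g\in L^{p'}(\nu)$. Then $(\mathcal R)$ holds.
\item[(ii)] Let $F\in L^1(\nu;H)$ satisfy {\rm(H1)} and {\rm(H2)}. Then $\mathcal M_{F,\zeta,\infty}$ has at most one element, for every probability measure $\zeta$.
\item[(iii)] If, in addition to the assumptions of {\rm(ii)}, $\operatorname{div}^sF\le0$, then $(\mathcal R)$ holds with $p=\infty$.
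\end{enumerate}
\end{Theorem}

The exponent in (i) cannot be lowered, and the sign condition in (iii) cannot be dropped. Both facts follow from finite dimensional examples; see Section 5.

\begin{Proposition}\label{sharp}
\begin{enumerate}
\item[(i)] Let $1<p<\infty$ and $1\le s<p'$. There is $F\in L^s([0,T];W^{1,s}(H;H,\mu))$ with $Q^{-1/2}F\in L^{p'}(\nu;H)$ such that $\mathcal M_{F,\mu,p}$ has more than one element.
\item[(ii)] The drift $F=\operatorname{sign}(x_1)e_1$ satisfies {\rm(H1)} and {\rm(H2)}, but $(\mathcal R)$ fails for every $p$.
\end{enumerate}
\end{Proposition}

We now reduce Theorem \ref{main} to two estimates. For a solution $\rho$ with datum $0$, define its defect by
\[
m(\psi)=-\int|\rho|\,\K\psi\,d\nu,\qquad\psi\in\mathcal D_T .
\]
We write $m\le\Gamma$ if $m(\psi)\le\int\psi\,d\Gamma$ for all nonnegative $\psi\in\mathcal D_T$. The choice $\psi=T-t$ shows that $m\le0$ forces $\rho=0$.

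For $\eta\in H$ let $\la h,k\ra_\eta=\la h,k\ra+\la\eta,h\ra\la\eta,k\ra$, with associated norm $|\cdot|_\eta$.

\begin{Proposition}\label{pairs}
Let $p\in[1,\infty]$, $F\in L^{p'}(\nu;H)$ and $\eta\in V$. Suppose that
\[
\partial_h\la F,h\ra_\eta\le|h|_\eta^2\,(g\nu+\Gamma)\qquad\forall\,h\in V,
\]
where $0\le g\in L^{p'}(\nu)$, $0\le\Gamma\in\mathbb M$, and $\Gamma=0$ if $p<\infty$. Then every solution $\rho\in L^p(\nu)$ with datum $0$ satisfies $m\le2\|\rho\|_{L^\infty(\nu)}\Gamma$. The right hand side is read as $0$ if $\Gamma=0$.
\end{Proposition}

\begin{Proposition}\label{chains}
Let $F\in L^1(\nu;H)$, and let $\xi,\eta\in V$ satisfy $\la\xi,\eta\ra=1$. Write $\ell(z)=\la\eta,z\ra$ and $z'=z-\ell(z)\xi$. Suppose that $\Gamma_0,\Gamma_1\in\mathbb M$ are nonnegative and that, for all $z\in V$ with $\ell(z)\ge0$,
\begin{equation}\label{chainhyp}
\partial_\xi\ell(F)\le\Gamma_0,\qquad\partial_z\la F',z'\ra\le|z|^2\Gamma_1,\qquad\partial_z(-\ell(F))\le|z|\Gamma_1 .
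\end{equation}
Let $\rho^1,\rho^2\in\mathcal M_{F,\zeta,\infty}$ be bounded by $U$. Then for each integer $L\ge2$ the defect of $\rho^1-\rho^2$ satisfies
\[
m\le\frac U{L-1}\,(24\,\Gamma_0+C\,\Gamma_1),
\]
where $C$ depends only on $L$ and on an upper bound for $|\xi|$.
\end{Proposition}

\noindent{\bf Claim.} Propositions \ref{pairs} and \ref{chains} imply Theorem \ref{main}.

\begin{proof}
Part (i) is Proposition \ref{pairs} with $\eta=0$ and $\Gamma=0$.

For (ii) and (iii) we first observe that, for nonnegative $\theta_j\in L^1(\Theta)$,
\begin{equation}\label{inf}
m\le\theta_j\Theta\quad\forall\,j\in\N\qquad\Longrightarrow\qquad m\le(\inf\nolimits_j\theta_j)\,\Theta .
\end{equation}
For two functions, split $\psi=\psi\omega+\psi(1-\omega)$, where $0\le\omega\le1$ is a $C^1_b$ function of $t$ and finitely many coordinates. Then let $\omega\to1_{\{\theta_1\le\theta_2\}}$ in $\Theta$-measure. Induction and monotone convergence give \eqref{inf}. It therefore suffices to find countably many bounds $m\le\theta_j\Theta$ with $\inf_j\theta_j=0$ $\Theta$-a.e. Below, $\xi$ and $\eta$ range over vectors of $V$ with rational coordinates.

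Let $\rho$ be a bounded solution with datum $0$, and put
\[
\theta_\eta=\sup_{0\ne h\in V}|h|_\eta^{-2}\,M(h,h+\la\eta,h\ra\eta)^+ .
\]
By \eqref{Mbound}, $\theta_\eta\in L^1(\Theta)$. Proposition \ref{pairs}, with $g\nu=\theta_\eta\Theta^a$, gives
\[
m\le2\|\rho\|_{L^\infty(\nu)}\,\theta_\eta\,\Theta^s .
\]
So we only need to consider points where \eqref{rankone} holds. At such a point the formula for $\theta_\eta$ defines a continuous function of $\eta\in H$. If $\tau\le0$ and $\eta=R\eta_*$ with $R>0$, then
\[
M(h,h+\la\eta,h\ra\eta)=\la\eta_*,h\ra\la\xi_*,h\ra+R^2\tau\la\eta_*,h\ra^2\le\frac{|\xi_*|}{2R}\,|h|^2_\eta .
\]
Hence $\inf_\eta\theta_\eta=0$ wherever $\tau\le0$. This proves (iii).

Now let $\rho=\rho^1-\rho^2$ with $\rho^j\in\mathcal M_{F,\zeta,\infty}$. If $\la\xi,\eta\ra=1$, then \eqref{chainhyp} holds with $\Gamma_0=M(\xi,\eta)^+\Theta$ and $\Gamma_1=\theta_{\xi,\eta}\Theta$, where
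\[
\theta_{\xi,\eta}=\sup_{z\in V,\ |z|=1,\ \ell(z)\ge0}\Big(M(z,z'-\la\xi,z'\ra\eta)^++M(z,\eta)^-\Big).
\]
This function is integrable by \eqref{Mbound}, because $z'-\la\xi,z'\ra\eta-z$ is a combination of $\xi$ and $\eta$ with bounded coefficients. At a point where \eqref{rankone} holds,
\[
M(z,z'-\la\xi,z'\ra\eta)=\la\eta_*,z\ra\,\big\la\xi_*-\la\eta,\xi_*\ra\xi,\,z'\big\ra,\qquad M(z,\eta)=\la\eta_*,z\ra\la\xi_*,\eta\ra .
\]
If $\tau>0$, choose rational pairs with $\la\xi,\eta\ra=1$ converging to $(\xi_*/\tau,\eta_*)$. Along them $\theta_{\xi,\eta}\to0$, $M(\xi,\eta)\to\tau$, and $|\xi|$ stays bounded. So the infimum at this point of the densities given by Proposition \ref{chains} is at most $24U\tau/(L-1)$. Since $L$ is arbitrary, (ii) follows.
\end{proof}

\begin{Remark}
We compare Theorem \ref{main} with the earlier results. Every $F\in L^{p'}([0,T];W^{1,p'}(H;H,\mu))$ satisfies the assumptions of (i), with $g$ the operator norm of $DF$. So in \eqref{old} one can take any $p\in(1,\infty]$, take $s=p'$, and delete the condition on $Q^{-1/2}F$. In particular this covers $W^{1,1}$ drifts, which \cite{DFR,AT,ABT} exclude. One may also add any continuous $F_0\in L^{p'}(\mu;H)$ with $\la F_0(x)-F_0(y),x-y\ra\le0$, since such a field satisfies (H1) with $\Lambda=0$.

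Part (ii) applies to every integrable drift whose derivative is a Hilbert--Schmidt valued measure of finite variation, and to many others. For instance, let $\lambda_i=i^{-2}$, and let $A$ be the bounded operator for which $Q^{-1/2}AQ^{1/2}$ maps $e_1,e_{2i},e_{2i+1}$ to $0,e_{2i+1},-e_{2i}$. The drift
\[
F(x)=\operatorname{sign}(x_1)(e_1+Ax)
\]
satisfies (H1) and (H2). It admits bounded probability solutions, since $e^{tA}$ preserves $\mu$. However, $F\notin Q^{1/2}H$ almost everywhere, the regular part $\pm A$ of its derivative is not compact, and its singular divergence is positive.
\end{Remark}

\begin{Remark}
The proofs give two further statements.

(a) We use only that the coordinates are independent nondegenerate Gaussian variables and that $F$ is $\ell^2$-valued. We never use $\sum\lambda_i<\infty$. After rescaling the coordinates, Theorem \ref{main} therefore holds with the inner product in its hypotheses replaced by $\sum_ib_ih_ik_i$, for arbitrary $b_i>0$. The choice $b_i=\lambda_i^{-1}$ is the Cameron--Martin setting. For nonnegative solutions, it removes the divergence assumptions from the uniqueness results of \cite{AF,Tr} and replaces their Hilbert--Schmidt bounds by the weaker hypotheses above.

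(b) In part (i), integrability in time enters only through
\begin{equation}\label{time}
\int_0^T\|\rho(t)\|_p\,\big(1+\|F(t)\|_{p'}+\|g(t)\|_{p'}\big)\,dt<\infty .
\end{equation}
So $F,g\in L^1_tL^{p'}_x$ gives uniqueness of signed solutions in $L^\infty_tL^p_x$.
\end{Remark}

\section{Proof of Proposition \ref{pairs}}

\subsection{Reduction to a finite dimensional estimate}

This subsection serves for Proposition \ref{chains} as well. Fix $N_0\ge2$ such that $V_{N_0}$ contains $\eta$, and also $\xi$ in the case of Proposition \ref{chains}. Call $(\psi,\chi)$ a \emph{test pair} if, for some $N\ge N_0$, the following hold: $\psi$ and $\chi$ are nonnegative functions with compact support in $[0,T]\times V_N$; $\psi\in\mathcal D_T$; and $\chi$ is continuous and equals $1$ near the support of $\psi$.

\begin{Lemma}\label{local}
Let $0\le\Gamma\in\mathbb M$. If $m(\psi)\le(\sup\psi)\int\chi\,d\Gamma$ for all test pairs, then $m\le\Gamma$.
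\end{Lemma}

\begin{proof}
Letting $\chi$ decrease, we get $m(\psi)\le(\sup\psi)\,\Gamma(\operatorname{supp}\psi)$. Put $\vartheta(r)=\int_{-\infty}^r(1-|v-1|)^+dv$, and apply this bound to $\psi_k=\varepsilon\vartheta(\psi/\varepsilon-k)$, $k\ge1$. Summing gives
\[
\sum_km(\psi_k)\le\varepsilon\sum_k\Gamma(\psi\ge k\varepsilon)\le\int\psi\,d\Gamma .
\]
The sum $\sum_k\vartheta'(\psi/\varepsilon-k)$ lies in $[0,1]$ and equals $1$ where $\psi\ge2\varepsilon$. Moreover $\K\psi=0$ where $\psi=0$ and $0<t<T$, because $\psi\ge0$. So the left hand side tends to $m(\psi)$ as $\varepsilon\to0$. A cutoff in $V_N$ and dominated convergence remove the restriction to compact supports.
\end{proof}

Put $G_n(t)=(1-1/n)^{-1}\pi_nS_nF(t)$. Let $h,k\in V_n$ and $\partial_h\la F,k\ra\le\Gamma$. Since $\mathsf k_n(x,\cdot)$ and its derivatives decay rapidly, it may be used as a test function, and \eqref{mehler} yields
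\begin{equation}\label{smooth}
\la DG_n(t,x)h,k\ra\le S_n\Gamma_t(x)\qquad\text{for a.e.\ $t$ and all }x\in V_n .
\end{equation}
In our applications the exceptional set of times can be chosen independently of the directions, by separability and continuity. By the symmetry of $S_n$, for $\chi$ as in a test pair,
\begin{equation}\label{conv}
\int\chi\,S_n\Gamma_t\,d\nu\longrightarrow\int\chi\,d\Gamma .
\end{equation}

Both transport problems fit the following scheme. Let $d=1$ and $K=\R$, or $d=2$ and $K=[0,\infty)^2$. For $n\ge N_0$ and $\delta>0$, let $\mathcal C_{n,\delta}$ be a nonempty set of maps $\varphi:V_n\to\R^d$, closed under pointwise limits. Assume that $|\varphi|\le C_0$ and $\operatorname{Lip}\varphi\le C_0/\delta$, with $C_0$ independent of $n$ and $\delta$. Set
\[
J_{n,\delta}(v)=\max_{\varphi\in\mathcal C_{n,\delta}}\int\varphi\cdot v\,d\mu,\qquad
\Phi(\varphi,v,G)=\sum_{j=1}^d\int\la D\varphi^j,G\ra\,v^j\,d\mu .
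\]
The maximum exists by the Arzel\`a--Ascoli theorem, and $J_{n,\delta}$ is $C_0$-Lipschitz on $L^1$. Assume that, for a Lipschitz and positively $1$-homogeneous function $\beta$ on $K$,
\begin{equation}\label{limit}
\lim_{n\to\infty,\ \delta\to0}J_{n,\delta}(v)=\int\beta(v)\,d\mu\qquad\forall\,v\in L^1(\mu;K).
\end{equation}

Let $\varrho:H_T\to K$ have components that are solutions in $L^p(\nu)$, with data $\varrho_0\mu$, where $\varrho_0\in L^1(\mu;K)$. Fix a test pair $(\psi,\chi)$. Choose $\omega_n\in C^1_c(V_n)$ with $0\le\omega_n\le1$, $|D\omega_n|\le1/n$ and $\mu(\omega_n\ne1)\le2^{-n}$. For $n\ge N$ set
\[
u=\psi\varrho,\qquad u_n=\omega_n\E_nu=\omega_n\psi\,\E_n\varrho .
\]
Each $u_n(t)$ has compact support in $V_n$. Also, $\chi(t,\cdot)=1$ within a distance of this support that does not depend on $n$ or $t$.

\begin{Lemma}\label{balance}
There is a sequence $\delta_n\to0$ with the following property. Let $R_n\in L^1(0,T)$. Suppose that, for large $n$ and a.e.\ $t$, every maximizer $\varphi$ for $J_{n,\delta_n}(u_n(t))$ satisfies $\Phi(\varphi,u_n(t),G_n(t))\le R_n(t)$. Then
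\[
-\int\beta(\varrho)\,\K\psi\,d\nu-\int\psi(0,\cdot)\,\beta(\varrho_0)\,d\mu\le\limsup_{n\to\infty}\int_0^TR_n\,dt .
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} Define, componentwise, $f=\varrho\,\K\psi$ and
\[
j_n=\omega_n\pi_n\E_n(Fu),\qquad f_n=\omega_n\E_nf+\la D\omega_n,\E_n(Fu)\ra .
\]
Then $f_n\to f$, $j_n\to Fu$ and $G_nu_n\to Fu$ in $L^1(\nu)$. To see the last convergence, fix $t$. If $1<p<\infty$, the two factors converge in $L^{p'}$ and $L^p$. Otherwise one factor converges in $L^1$, while the other is bounded and converges in measure. Dominated convergence in $t$ applies by \eqref{time}. We choose $\delta_n\to0$ such that
\[
E_n(t)=\delta_n^{-1}\|j_n(t)-G_n(t)u_n(t)\|_1+\|f_n(t)-f(t)\|_1
\]
tends to $0$ in $L^1(0,T)$.

{\bf Step 2.} Put $u_n^0=\omega_n\E_n(\psi(0,\cdot)\varrho_0)$. For bounded Lipschitz $\varphi:V_n\to\R^d$ let
\[
\mathcal L_t(\varphi)=\int\varphi\cdot u^0_n\,d\mu+\int_0^t\!\!\int(D\varphi\cdot j_n+\varphi\cdot f_n)\,d\mu\,dr .
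\]
Test \eqref{weak} with $a(t)\varphi^j\omega_n\psi$, where $a\in C^1([0,T])$. This shows that $\mathcal L_T(\varphi)=0$, and that $\mathcal L_t(\varphi)=\int\varphi\cdot u_n(t)\,d\mu$ for $t$ outside a null set independent of $\varphi$. One obtains this first for a countable dense family of $C^1$ maps, and then for all Lipschitz $\varphi$ by mollification.

The function $I_n(t)=\sup_{\varphi\in\mathcal C_{n,\delta_n}}\mathcal L_t(\varphi)$ is absolutely continuous. Let $t$ be a point of differentiability of $I_n$, outside the above null set, which is also a Lebesgue point of the $L^1(\mu)$-valued map $(j_n,f_n)$. Let $\varphi_n$ be a maximizer at time $t$. The function $r\mapsto I_n(r)-\mathcal L_r(\varphi_n)$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. Thus, with $C$ independent of $n$ and $t$,
\begin{equation}\label{envelope}
I_n'(t)-R_n(t)-CE_n(t)\le\int\varphi_n\cdot f(t)\,d\mu\le C_0\|f(t)\|_1 .
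\end{equation}

{\bf Step 3.} Fix $t\in(0,T)$ outside all exceptional sets. We have $f=ru$, where $r=\K\psi/\psi$ on $\{\psi>0\}$ and $r=0$ elsewhere. Let $r_k$ be the truncation of $r$ at $\pm k$. Since $(1+r_k/k)u$ is $K$-valued, \eqref{limit} gives
\[
\limsup_n\int\varphi_n\cdot(1+r_k/k)u\,d\mu\le\int(1+r_k/k)\beta(u)\,d\mu .
\]
Also $\int\varphi_n\cdot u\,d\mu\to\int\beta(u)\,d\mu$, because $u_n(t)\to u(t)$ in $L^1$. Subtract, multiply by $k$, and let $k\to\infty$. As $r_ku\to f$ in $L^1(\mu)$, we obtain
\[
\limsup_n\int\varphi_n\cdot f(t)\,d\mu\le\int\beta(\varrho)\,\K\psi\,d\mu .
\]
Now apply Fatou's lemma to the left hand side of \eqref{envelope}. The conclusion follows, since $\int_0^TI_n'\,dt=-J_{n,\delta_n}(u_n^0)\to-\int\psi(0,\cdot)\beta(\varrho_0)\,d\mu$.
\end{proof}

\subsection{Bound for the flux of the bounded Lipschitz norm}

Take $d=1$. Let $\mathcal C_{n,\delta}$ consist of the functions with $|\varphi|\le1$ and $|\varphi(x)-\varphi(y)|\le|x-y|_\eta/\delta$. Every Lipschitz function of finitely many coordinates with $|\varphi|\le1$ eventually belongs to $\mathcal C_{n,\delta}$. Hence \eqref{limit} holds with $\beta(v)=|v|$.

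\begin{Lemma}\label{flat}
Let $v\in L^p(V_n,\mu)$ have compact support $X$, and let $\varphi$ be a maximizer for $J_{n,\delta}(v)$. There is a function $\sigma\ge0$, vanishing at distance more than $2\delta$ from $X$, with
\[
\|\sigma\|_p\le2\|v\|_p,\qquad\|\sigma\|_1\le2\big(\|v\|_1-J_{n,2\delta}(v)\big),
\]
and with the following property. If $G\in C^1(V_n;V_n)$ and $\la DG\,h,h\ra_\eta\le q|h|_\eta^2$ for all $h\in V_n$, with $q$ continuous, then $\Phi(\varphi,v,G)\le\int q\sigma\,d\mu$.
\end{Lemma}

\begin{proof}
Give $X$ the metric $\mathsf d(x,y)=\min\{2,|x-y|_\eta/\delta\}$, and add a point $*$ at distance $1$ from all others. The $1$-Lipschitz functions vanishing at $*$ are exactly the restrictions of the elements of $\mathcal C_{n,\delta}$. Add masses at $*$ to $v^+\mu$ and $v^-\mu$ so that their total masses agree. By Kantorovich--Rubinstein duality, an optimal plan between the resulting measures satisfies $\varphi(x)-\varphi(y)=\mathsf d(x,y)$ a.e.

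Let $\gamma$ be the restriction of this plan to the pairs in $X^2$ with $|x-y|_\eta<2\delta$. Its marginals are $a\mu$ and $b\mu$, with $a\le v^+$ and $b\le v^-$. We have $\varphi=1$ a.e.\ on $\{a<v^+\}$ and $\varphi=-1$ a.e.\ on $\{b<v^-\}$. So $D\varphi=0$ a.e.\ on both sets.

Replace $\gamma$ by the plan given by Lemma \ref{interp} of Appendix A for the cost $|x-y|_\eta$. The cost does not increase, and $\int(\varphi(x)-\varphi(y))\,d\gamma$ does not change. So we still have $\varphi(x)-\varphi(y)=|x-y|_\eta/\delta$ a.e., and in particular $|x-y|_\eta\le2\delta$. Also $x\neq y$ a.e., since $ab=0$. The function $\varphi(x)-\varphi(y)-|x-y|_\eta/\delta$ is maximal at $\gamma$-a.e.\ pair, and $\varphi$ is differentiable a.e. Therefore
\[
\la D\varphi(x),k\ra=\la D\varphi(y),k\ra=\frac{\la x-y,k\ra_\eta}{\delta|x-y|_\eta}\qquad\gamma\text{-a.e.},\quad k\in V_n .
\]
It follows that
\begin{align*}
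\Phi(\varphi,v,G)&=\int\frac{\la G(x)-G(y),x-y\ra_\eta}{\delta|x-y|_\eta}\,d\gamma\\
&\le\int_0^1\!\!\int q\big((1-\theta)x+\theta y\big)\,\frac{|x-y|_\eta}\delta\,d\gamma\,d\theta=:\int q\sigma\,d\mu .
\end{align*}
The last equality, for arbitrary $q$, defines $\sigma$. Lemma \ref{interp} gives $\|\sigma\|_p\le2\|v\|_p$.

Finally, let $r=\int(|v|-a-b)\,d\mu$. Then $\|v\|_1\ge J_{n,\delta}(v)=r+\|\sigma\|_1$. Integrating any element of $\mathcal C_{n,2\delta}$ against the same decomposition of $v$ gives $J_{n,2\delta}(v)\le r+\frac12\|\sigma\|_1$. Subtracting yields the bound on $\|\sigma\|_1$.
\end{proof}

We can now prove Proposition \ref{pairs}. Take $\varrho=\rho$ and $\varrho_0=0$. By \eqref{smooth}, Lemma \ref{flat} applies to $u_n(t)$ and $G_n(t)$ with $q=S_ng(t)+S_n\Gamma_t$. For $k\ge1$ put $\kappa(t)=k\|g(t)\|_{p'}$, so that $S_ng\le\kappa+S_n(g-\kappa)^+$. For large $n$ the hypothesis of Lemma \ref{balance} then holds with
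\begin{align*}
R_n={}&2\kappa\,\big(\|u_n\|_1-J_{n,2\delta_n}(u_n)\big)+2\|u\|_p\,\|(g-\kappa)^+\|_{p'}\\
&+2(\sup\psi)\|\rho\|_{L^\infty(\nu)}\int\chi\,S_n\Gamma_t\,d\mu .
\end{align*}
The time integral of the first term tends to $0$ as $n\to\infty$, by \eqref{limit} and \eqref{time}. The second term is independent of $n$, and its integral tends to $0$ as $k\to\infty$; for $p'=\infty$ it vanishes identically. By \eqref{conv},
\[
m(\psi)\le2(\sup\psi)\|\rho\|_{L^\infty(\nu)}\int\chi\,d\Gamma .
\]
Lemma \ref{local} completes the proof.\qed

\section{Proof of Proposition \ref{chains}}

\subsection{A transport problem for chains}

We shall charge $L$ for each unit of unmatched mass, and roughly $L-k$ for each unit of mass placed in an ordered chain of $2^k$ points taken alternately from the two solutions. An expansion in the direction $\xi$ increases this cost at a rate independent of $L$. This is the source of the factor $1/(L-1)$.

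Fix $L\ge2$ and set $B=L2^L$, $\varepsilon=2^{-L-1}$, $P=2B/\varepsilon^2$. For $1\le k\le L$ define the convex $C^1$ function
\[
h_k(z)=2^k\ell(z)+P\big[(\varepsilon+|z'|^2-\ell(z))^+\big]^2 .
\]
If $r=|z'|^2-\ell(z)\ge0$, then $h_k(z)\ge-2^Lr+P(\varepsilon+r)^2\ge2B$. Otherwise $h_k(z)\ge2^k\ell(z)>0$. Thus $h_k>0$, and
\begin{equation}\label{order}
h_k(z)\le B\quad\Longrightarrow\quad|z'|^2<\ell(z)\le B .
\end{equation}

A \emph{chain of order} $k$ is a tuple $\x=(x^1,\dots,x^{2^k})$ of points of $V_n$. Its steps and its cost are
\[
z^i=\frac{x^{i+1}-x^i}\delta,\qquad c_k(\x)=2^k(L-k)+\sum_{i<2^k}h_k(z^i).
\]
For a pair of functions $\varphi=(\varphi^1,\varphi^2)$ write
\[
\varphi[\x]=\sum_{i\ \rm odd}\varphi^1(x^i)+\sum_{i\ \rm even}\varphi^2(x^i).
\]
Call $\varphi$ \emph{admissible on} $X\subset V_n$ if $\varphi^1,\varphi^2\le L$ on $X$ and $\varphi[\x]\le c_k(\x)$ for all chains in $X$ of order $1\le k\le L$. In that case we also have $\varphi[\x]\le B$.

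By \eqref{order}, $\min\{c_k,B\}$ is Lipschitz in each point with constant $B'/\delta$, where $B'>0$ is independent of $n$ and $\delta$. Let $\mathcal C_{n,\delta}$ be the set of admissible pairs on $V_n$ with $\varphi^j\ge-B$ and $\operatorname{Lip}\varphi^j\le B'/\delta$.

Every admissible pair on a set $X$ is dominated on $X$ by an element of $\mathcal C_{n,\delta}$, namely
\begin{equation}\label{extend}
\tilde\varphi^j(x)=\max\Big\{-B,\ \sup_{y\in X}\big(\varphi^j(y)-B'|x-y|/\delta\big)\Big\}.
\end{equation}
Indeed, if one term of $\tilde\varphi[\x]$ equals $-B$, then $\tilde\varphi[\x]\le0$. Otherwise $\tilde\varphi[\x]\le c_k(\x)$ follows from the Lipschitz bound for $\min\{c_k,B\}$.

Since $h_L(z)\ge h_L(\ell(z)\xi)$, the function $h_L$ attains its minimum at a point $r_*\xi$. Put $c=(1-2^{-L})h_L(r_*\xi)$. Then $0\le c\le h_L(\varepsilon\xi)=\frac12$, and $c_k\ge2^kc$ for all $1\le k\le L$.

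\begin{Lemma}\label{chainlimit}
For these classes, \eqref{limit} holds on $K=[0,\infty)^2$ with
\[
\beta(v)=(L-c)|v^1-v^2|+c(v^1+v^2).
\]
\end{Lemma}

\begin{proof}
Let $\underline v=\min\{v^1,v^2\}$, so that $\beta(v)=L|v^1-v^2|+2c\,\underline v$. For $\varphi\in\mathcal C_{n,\delta}$,
\[
\int\varphi\cdot v\,d\mu\le L\|v^1-v^2\|_1+\int(\varphi^1+\varphi^2)\,\underline v\,d\mu .
\]
The chain $x^i=x+i\delta r_*\xi$ of order $L$ has cost $2^Lc$. Integrate the corresponding constraint against $\underline v\mu$. Translations along $\xi\in V$ act continuously on $\underline v\mu$ in total variation, and $|\varphi^j|\le B$. Hence
\[
\int(\varphi^1+\varphi^2)\,\underline v\,d\mu\le2c\int\underline v\,d\mu+o(1)\qquad(\delta\to0),
\]
uniformly in $n$ and $\varphi$. This is the upper bound.

For the lower bound, let $0<r<1$, and let $\phi$ be a Lipschitz function of finitely many coordinates with $|\phi|\le1$. Consider
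\[
\varphi=\big(c-r+(L-c)\phi,\ c-r-(L-c)\phi\big).
\]
By \eqref{order}, a chain with $c_k(\x)\le B$ has diameter $O(\delta)$, uniformly in $n$. For such a chain and small $\delta$ we have $\varphi[\x]\le2^k(c-r)+O(\delta)\le c_k(\x)$. For the other chains the constraint follows from $\varphi^j\le L$. So $\varphi\in\mathcal C_{n,\delta}$ for large $n$ and small $\delta$. Now let $r\to0$ and optimize over $\phi$.
\end{proof}

\subsection{A representation by optimal chains}

In the next two lemmas $v=(v^1,v^2)$ vanishes outside a compact set $X\subset V_n$ and satisfies $0\le v^j\le W$, and $\varphi$ is a maximizer for $J_{n,\delta}(v)$. By the law of a map under a finite measure we mean the image measure.

\begin{Lemma}\label{repr}
There are finite measures $\gamma_k\ge0$ on $X^{2^k}$, $1\le k\le L$, with the following properties.
\begin{enumerate}
\item[(a)] The laws of $x^i$ under $\gamma_k$, summed over $k$ and over $i\equiv j \pmod 2$, give a measure $a^j\mu$ with $a^j\le v^j$. Moreover $\varphi^j=L$ a.e.\ on $\{a^j<v^j\}$.
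\item[(b)] For $\gamma_k$-a.e.\ chain, $\varphi[\x]=c_k(\x)$, $|(z^i)'|^2<\ell(z^i)$ for all $i$, and $\sum_i\ell(z^i)\le2$.
\item[(c)] For all $i<2^k$ and $\theta\in[0,1]$, the law of $x^i+\theta\delta z^i$ under $\gamma_k$ is at most $W\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{extend}, the restriction of $\varphi$ maximizes $\int\varphi\cdot v\,d\mu$ among all continuous admissible pairs on $X$. The constraints form an affine inequality in $C(Z)$, where $Z$ is the disjoint union of two copies of $X$ and of the compact sets $X^{2^k}$. The pair $(-1,-1)$ satisfies this inequality strictly. The Kuhn--Tucker theorem \cite[\S8.3]{Lu} therefore provides a Lagrange multiplier. This is a nonnegative measure on $Z$, carried by the active constraints, which represents the linear functional being maximized. Its restrictions $\gamma_k$ to the sets $X^{2^k}$ satisfy (a), and $\varphi[\x]=c_k(\x)$ holds $\gamma_k$-a.e.

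For each $k$ and $i$, replace the law of $(x^i,x^{i+1})$ by the plan of Lemma \ref{interp} with the same marginals, for the cost $h_k((y-x)/\delta)$ and $p=\infty$. Glue these plans along their common marginals, and call the result $\gamma_k$ again. Then (a) and (c) hold. The integral of $\varphi[\x]$ has not changed and that of $c_k$ has not increased. So we still have $\varphi[\x]=c_k(\x)$ a.e.

For such a chain $c_k(\x)\le B$, and \eqref{order} gives $|(z^i)'|^2<\ell(z^i)$. Let $\x_-$ and $\x_+$ be its two halves, and put $c_0=L$. Admissibility gives
\[
0\ge c_k(\x)-c_{k-1}(\x_-)-c_{k-1}(\x_+)\ge-2^k+2^{k-1}\sum_i\ell(z^i),
\]
which completes the proof of (b).
\end{proof}

\subsection{Bound for the flux along the chains}

By Lemma \ref{repr}(b), the steps satisfy $|z^i|\le2|\xi|+2$. Let $X_\delta$ be the set of points of $V_n$ within distance $(5|\xi|+2)\delta$ of $X$.

\begin{Lemma}\label{flux}
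Assume that $w_n(x-r\delta\xi)\le2w_n(x)$ for $x\in X_\delta$ and $|r|\le3$. Let $G\in C^1(V_n;V_n)$, and let $q_0,q_1\ge0$ be continuous. Suppose that, for all $z\in V_n$ with $\ell(z)\ge0$,
\begin{equation}\label{Ghyp}
\ell(DG\,\xi)\le q_0,\qquad\la(DG\,z)',z'\ra\le q_1|z|^2,\qquad-\ell(DG\,z)\le q_1|z| .
\end{equation}
Then
\[
\Phi(\varphi,v,G)\le W\int_{X_\delta}(24q_0+Cq_1)\,d\mu,
\]
where $C$ depends only on $L$ and on an upper bound for $|\xi|$.
\end{Lemma}

\begin{proof}
{\bf Step 1.} The function $\varphi[\x]-c_k(\x)$ on $V_n^{2^k}$ is maximal at $\gamma_k$-a.e.\ chain. It is also differentiable there, because the points $x^i$ have absolutely continuous laws. Moreover $D\varphi^j=0$ a.e.\ on $\{a^j<v^j\}$. Hence
\[
\Phi(\varphi,v,G)=\sum_k\sum_{i<2^k}\int\la Dh_k(z^i),\Delta^i\ra\,d\gamma_k,
\]
where
\[
\Delta^i=\frac{G(x^{i+1})-G(x^i)}\delta=\int_0^1DG(x^i+\theta\delta z^i)z^i\,d\theta .
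\]
We have
\[
\la Dh_k(z),\Delta\ra=2^k\ell(\Delta)+2P(\varepsilon+|z'|^2-\ell(z))^+\big(2\la z',\Delta'\ra-\ell(\Delta)\big).
\]
By Lemma \ref{repr}(b) and \eqref{Ghyp}, the second summand, evaluated at $(z^i,\Delta^i)$, is at most $C\int_0^1q_1(x^i+\theta\delta z^i)\,d\theta$. The first summand telescopes. With $f=\ell(G)$, Lemma \ref{repr}(c) gives
\begin{equation}\label{step1}
\Phi(\varphi,v,G)\le\sum_k\frac{2^k}\delta\int\big(f(x^{2^k})-f(x^1)\big)\,d\gamma_k+CW\int_{X_\delta}q_1\,d\mu .
\end{equation}

{\bf Step 2.} We distribute the factor $2^k$ among the $2^k$ points of the chain. We claim that, for each $1\le l\le2^k$,
\begin{equation}\label{step2}
\begin{split}
\int\big(f(x^{2^k})-f(x^1)\big)\,d\gamma_k\le{}&\int\big(f(x^l+3\delta\xi)-f(x^l-3\delta\xi)\big)\,d\gamma_k\\
&+C\delta W\int_{X_\delta}q_1\,d\mu .
\end{split}
\end{equation}
The third inequality in \eqref{Ghyp} gives
\begin{equation}\label{mono}
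f(y)-f(\tilde y)\le|\tilde y-y|\int_0^1q_1\big(y+\theta(\tilde y-y)\big)\,d\theta\qquad\text{if }\ell(\tilde y-y)\ge0 .
\end{equation}
Let $t_i$ be the least multiple of $2^{-L}$ with $t_i\ge\ell(z^i)$. Then $t_i\ge0$ and $\sum_it_i\le3$. Set
\[
y_+^i=x^i+\delta\Big(\sum_{j\ge i}t_j\Big)\xi,\qquad y_-^i=x^i-\delta\Big(\sum_{j<i}t_j\Big)\xi ,
\]
and consider the two polygonal paths
\[
x^{2^k}=y_+^{2^k}\to y_+^{2^k-1}\to\dots\to y_+^l\to x^l+3\delta\xi,
\]
\[
x^l-3\delta\xi\to y_-^l\to y_-^{l-1}\to\dots\to y_-^1=x^1 .
\]
Since $y^i_\pm-y^{i+1}_\pm=\delta(t_i\xi-z^i)$, the function $\ell$ is nondecreasing along every side. Every side lies in $X_\delta$ and has length at most $C\delta$. We apply \eqref{mono} to all sides and add.

It remains to estimate the error terms. Fix a side and a value of $\theta$. The corresponding point of that side has the form $Y+r\delta\xi$. Here $Y$ is either $x^l$ or $x^i+(1-\theta)\delta z^i$, so its law is at most $W\mu$. The number $r\in[-3,3]$ depends on the chain. Because of the rounding, however, it takes at most $(3\cdot2^L+1)^2$ values. For each fixed value of $r$, the assumption on $w_n$ shows that the law of $Y+r\delta\xi$ is at most $2W1_{X_\delta}\mu$. So the law of the point on the side is at most $CW1_{X_\delta}\mu$. This proves \eqref{step2}.

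{\bf Step 3.} Sum \eqref{step2} over $l$ and $k$, and use
\[
f(x^l+3\delta\xi)-f(x^l-3\delta\xi)\le\delta\int_{-3}^3q_0(x^l+r\delta\xi)\,dr .
\]
By Lemma \ref{repr}(a), the laws of all the points $x^l$ add up to at most $2W\mu$. After the shift by $r\delta\xi$ they add up to at most $4W1_{X_\delta}\mu$. The total contribution of $q_0$ to \eqref{step1} is therefore at most $24W\int_{X_\delta}q_0\,d\mu$.
\end{proof}

We can now prove Proposition \ref{chains}. Test \eqref{weak} with $a(t)\phi(x)$, where $\phi\ge0$ and $a$ decreases from $1$ to $0$ on a shrinking initial interval. This shows that $\zeta=\rho_0\mu$ with $0\le\rho_0\le U$. Take $\varrho=(\rho^1,\rho^2)$, $\varrho_0=(\rho_0,\rho_0)$, and a test pair $(\psi,\chi)$.

We apply Lemma \ref{flux} to $v=u_n(t)$ and $G=G_n(t)$, with $X=\operatorname{supp}v$, $\delta=\delta_n$ and $W=U\sup\psi$. By \eqref{chainhyp} and \eqref{smooth}, condition \eqref{Ghyp} holds with $q_j=S_n(\Gamma_j)_t$. Furthermore
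\[
w_n(x-r\delta\xi)\le w_n(x)\exp\big(r\delta\la Q^{-1}\xi,x\ra\big).
\]
Since $\xi\in V_N$ and $\psi$ has compact support in $[0,T]\times V_N$, the function $\la Q^{-1}\xi,x\ra$ is bounded on $X_{\delta_n}$, uniformly in $n$ and $t$. So the assumption on $w_n$ holds for large $n$. For large $n$ we also have $\chi(t,\cdot)=1$ on $X_{\delta_n}$.

Lemmas \ref{balance} and \ref{chainlimit}, together with \eqref{conv}, now give
\[
(L-c)\,m(\psi)\le U(\sup\psi)\int\chi\,d(24\Gamma_0+C\Gamma_1).
\]
The part $c(v^1+v^2)$ of $\beta$ has dropped out by \eqref{weak}. Since $c\le1$, Lemma \ref{local} completes the proof.\qed

\section{Proof of Proposition \ref{sharp}}

(i) Choose $d\ge2$ with $\frac1p+\frac1s>1+\frac1d$. Bru\`e, Colombo and De Lellis \cite[Theorem 1.4]{BCD} construct a divergence free field $b\in C([0,T];W^{1,s}\cap L^{p'}(\mathbb T^d;\R^d))$ and a nonconstant positive solution $\varrho\in C([0,T];L^p(\mathbb T^d))$ of $\partial_t\varrho+\operatorname{div}(b\varrho)=0$ with $\varrho(0)=1$. Introduce coordinates $r\in(0,\infty)^d$, $\theta\in\mathbb T^d$ on $V_{2d}$ by
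\[
x_{2i-1}=\lambda_{2i-1}^{1/2}\,r_i\cos2\pi\theta_i,\qquad x_{2i}=\lambda_{2i}^{1/2}\,r_i\sin2\pi\theta_i .
\]
Under $\mu$, the variable $\theta$ is uniformly distributed and independent of $(r,(x_j)_{j>2d})$. Take $\omega\in C_c^\infty((0,\infty)^d)$ equal to $1$ on $[1,2]^d$, and set
\[
F=\omega(r)\sum_{i\le d}b_i(t,\theta)\,\partial_{\theta_i}.
\]
This is a compactly supported field on $V_{2d}$ of class $C([0,T];W^{1,s}\cap L^{p'})$, so it has the stated regularity. Integrating first in $\theta$, we see that both $1$ and $1+1_{[1,2]^d}(r)(\varrho(t,\theta)-1)$ belong to $\mathcal M_{F,\mu,p}$.

(ii) The only nonzero partial derivative of $F$ is $\partial_{e_1}F_1$, which is a finite positive measure on $\{x_1=0\}$. So (H1) and (H2) hold. On the real line, $\operatorname{sign}(x)1_{\{|x|<t\}}$ solves the continuity equation with velocity $\operatorname{sign}(x)$ and datum $0$; this is the well known example recalled in \cite[Example 1.1]{ABRV}. Therefore $\rho=\operatorname{sign}(x_1)1_{\{|x_1|<t\}}/w_1(x_1)$ is a nonzero bounded solution of \eqref{weak} with datum $0$.\qed

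\section{Appendix A}

The next lemma is a form of McCann's displacement convexity \cite{Mc}; see also \cite[\S\S6.2 and 9.3]{AGS}. We give the proof because our costs need not be strictly convex.

\begin{Lemma}\label{interp}
Let $h:V_n\to\R$ be convex and let $p\in[1,\infty]$. Let $a,b\in L^p(V_n,\mu)$ be nonnegative and compactly supported, with equal integrals. Then there is a plan $\gamma$ between $a\mu$ and $b\mu$ which minimizes $\int h(y-x)\,d\gamma$ and has the following property. For every $\theta\in[0,1]$, the law of $(1-\theta)x+\theta y$ is $a_\theta\mu$, with $\|a_\theta\|_p\le\max\{\|a\|_p,\|b\|_p\}$.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Suppose that $h$ is smooth and that $D^2h$ lies between two positive multiples of the identity. Let $0<\theta<1$. By Kantorovich duality there is a continuous function $\phi$ on $\operatorname{supp}b$ such that an optimal plan is carried by the pairs $(x,y)$ attaining the minimum in
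\[
u(x)=\min_{y\in\operatorname{supp}b}\big(h(y-x)-\phi(y)\big).
\]
The function $u$ is semiconcave, hence twice differentiable a.e.\ by Alexandrov's theorem. So the plan is induced by the map
\[
Y(x)=x+(Dh)^{-1}(-Du(x)).
\]
Exchanging the roles of $a$ and $b$ shows that $Y$ is injective outside an $a\mu$-null set.

With $A=D^2h(Y(x)-x)$ we have $D^2u\le A$ $a\mu$-a.e. Hence $DY=A^{-1}(A-D^2u)$ has real nonnegative eigenvalues. For $Y_\theta=(1-\theta)\,\mathrm{id}+\theta Y$ it follows that
\[
\det DY_\theta>0,\qquad\det DY_\theta\ge(\det DY)^\theta .
\]

The map $Y_\theta$ is also injective outside a null set. Indeed, let $(x,x+z)$ and $(\tilde x,\tilde x+\tilde z)$ be minimizing pairs with $x+\theta z=\tilde x+\theta\tilde z$. Exchanging their endpoints gives
\[
h(z)+h(\tilde z)\le h(\theta z+(1-\theta)\tilde z)+h(\theta\tilde z+(1-\theta)z).
\]
By strict convexity $z=\tilde z$, and so $x=\tilde x$.

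The change of variables formula for injective, approximately differentiable maps \cite[Lemma 5.5.3]{AGS} now shows that $a_\theta$ exists and that
\[
(a_\theta w_n)(Y_\theta)\det DY_\theta=aw_n=(bw_n)(Y)\det DY\qquad a\mu\text{-a.e.}
\]
Since $w_n$ is log-concave, we obtain
\begin{equation}\label{geom}
a_\theta(Y_\theta)\le a^{1-\theta}\,b(Y)^\theta\qquad a\mu\text{-a.e.}
\end{equation}
This settles $p=\infty$. For $p<\infty$, H\"older's inequality gives
\[
\int a_\theta^p\,d\mu=\int a_\theta(Y_\theta)^{p-1}a\,d\mu\le\Big(\int a^p\,d\mu\Big)^{1-\theta}\Big(\int b^p\,d\mu\Big)^\theta .
\]
It also follows from \eqref{geom} that, for every $R>0$,
\begin{equation}\label{ui}
\int_{\{a_\theta>R\}}a_\theta\,d\mu\le\int_{\{a>R\}}a\,d\mu+\int_{\{b>R\}}b\,d\mu .
\end{equation}

{\bf Step 2.} A general convex $h$ agrees with a Lipschitz convex function on the bounded set of differences $y-x$ that occur. Mollify this function and add a small multiple of $|z|^2$. This gives costs as in Step 1 which converge to $h$ uniformly on that set. A subsequence of the corresponding optimal plans converges weakly to an optimal plan for $h$. By \eqref{ui}, the densities $a_\theta$ are uniformly integrable. Absolute continuity and the $L^p$ bound therefore pass to the limit.
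\end{proof}

\section{Appendix B}

Alberti's theorem \cite{Al} states that, for $b\in BV_{\rm loc}(\R^n;\R^n)$, the polar matrix $dDb/d|Db|$ has rank one almost everywhere with respect to the singular part of $|Db|$.

\begin{Lemma}
Under {\rm(H1)} and {\rm(H2)}, the representation \eqref{rankone} holds $\Theta^s$-a.e.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Fix $n$, and let $M^n$ be the matrix with entries $M(e_j,e_i)$, $i,j\le n$. Write the points of $H_T$ as $(x,\omega)$, with $x\in V_n$ and $\omega\in[0,T]\times V_n^\perp$. Then $\nu=w_n\,dx\otimes\nu^\perp$. Testing with products of functions of $x$ and of $\omega$, and using a monotone class argument, we find
\[
\int_{V_n\times E}\phi\,M^n_{ij}\,d\Theta=-\int_E\int_{V_n}F_i(x,\omega)\,\partial_j(\phi w_n)\,dx\,\nu^\perp(d\omega)
\]
for all $\phi\in C_c^1(V_n)$ and all Borel sets $E$.

In particular, the measure $M^n\Theta$ vanishes on $V_n\times E$ when $\nu^\perp(E)=0$. So we can disintegrate $|M^n|\Theta=\Theta_\omega(dx)\,\nu^\perp(d\omega)$. Let $\phi$ range over a countable dense set. We find that, for a.e.\ $\omega$, the field $b_\omega=\pi_nF(\cdot,\omega)$ belongs to $BV_{\rm loc}$ and satisfies
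\[
w_n\,Db_\omega=\frac{M^n}{|M^n|}\,\Theta_\omega .
\]

Let $Z$ be a $\nu$-null Borel set carrying $\Theta^s$, and let $Z_n\subset Z$ be the set where $M^n$ has rank at least two. Almost every section of $Z_n$ is Lebesgue null, and hence $\Theta_\omega$-null by Alberti's theorem. Thus $\int_{Z_n}|M^n|\,d\Theta=0$, and so $\Theta(Z_n)=0$.

{\bf Step 2.} By Step 1, at $\Theta^s$-a.e.\ point the infinite matrix $(M(e_j,e_i))_{i,j}$ has rank at most one. Its rows are square summable by \eqref{Mbound}. If the matrix is zero there is nothing to prove. Otherwise let $\eta_*\in H$ be a nonzero row. Then $M(h,k)=\la\eta_*,h\ra\,\Xi(k)$ for a linear form $\Xi$ on $V$.

Choose $h_0\in V$ with $\la\eta_*,h_0\ra=1$. For $k\in V$ with $|k|\le1/(2|\eta_*|)$ we have $\la\eta_*,h_0+k\ra\ge\frac12$. The first inequality in \eqref{Mbound} then gives $\Xi(h_0+k)\le2\alpha|h_0+k|^2$. So $\Xi$ is bounded above on a ball, and therefore $\Xi=\la\xi_*,\cdot\ra$ for some $\xi_*\in H$.
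\end{proof}

\end{document}
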